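\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\Cbar}{\overline{\mathbb{C}}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Cmu}{\mathfrak{C}_\mu}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tP}{\widetilde{P}_{\mathfrak{H}}}
\newcommand{\PQ}{\mathbb{P}_{\mathsf{Q}}}
\newcommand{\AS}{\mathbb{A}_{S,\mathsf{b}}}
\newcommand{\iu}{\mathrm{i}}
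\newcommand{\sigp}{\sigma_{\mathrm{p}}}
\newcommand{\sigc}{\sigma_{\mathrm{c}}}
\newcommand{\sigr}{\sigma_{\mathrm{r}}}
\DeclareMathOperator{\BEP}{BEP}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Short proofs of linearization and spectral equivalence]
{Surjective pencils and polynomial boundary conditions: \\
Short Proofs of Linearization and Spectral Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a closed symmetric linear relation in a Krein space whose defect
numbers are finite and equal. \'{C}urgus and Dijksma recently found a bijection,
modulo natural equivalences, between a class $\PQ$ of matrix polynomials, which
define eigenvalue dependent boundary conditions for $S^*$, and a class $\AS$ of
self-adjoint extensions of $S$ with finite-dimensional exit space. We give a
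short self-contained proof of their theorem. It rests on one elementary fact: a
matrix pencil which is surjective at every point of the Riemann sphere has null
spaces that span its domain. No coupling, model or factorization theorem is
needed. We also prove that the boundary eigenvalue problem and its linearization
are always spectrally equivalent. This removes the assumption that the point
spectrum be symmetric with respect to the real axis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We fix a Krein space $\fH$, a closed symmetric linear relation $S$ in $\fH$ both
of whose defect numbers equal $d\in\mathbb N$, and a boundary mapping $\bb$ for
$S$ with Gram matrix $\sQ$. Thus $\bb:S^*\to\nC^{2d}$ is a linear surjection
with null space $S$, the matrix $\sQ$ is self-adjoint with $d$ positive and $d$
negative eigenvalues, and
\begin{equation}\label{eq-Lagrange}
\iu\bigl([f,k]-[g,h]\bigr)=\bb(\{h,k\})^*\sQ\,\bb(\{f,g\}),
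\qquad \{f,g\},\{h,k\}\in S^*.
\end{equation}
A $d\times 2d$ matrix polynomial $\cP(z)$ in the class $\PQ$ of
Definition~\ref{def-P} gives rise to a boundary eigenvalue problem
$\BEP(S,\bb,\cP(z))$, described by the relations
\[
T_{\cP}(\lambda)=\bigl\{\{f,g\}\in S^*:\cP(\lambda)\bb(\{f,g\})=0\bigr\},
\qquad\lambda\in\Cbar .
\]
A self-adjoint extension $\tA$ of $S$ in a Krein space $\fH\oplus\fX$ gives rise
to the \emph{Shtraus extensions}
\begin{equation}\label{eq-TA}
T_{\tA}(\lambda)=
\begin{cases}
\bigl\{\{\tP\widetilde f,\tP\widetilde g\}:\{\widetilde f,\widetilde g\}\in\tA,\
\widetilde g-\lambda\widetilde f\in\fH\bigr\}, & \lambda\in\nC,\\[4pt]
\bigl\{\{\widetilde f,\tP\widetilde g\}:\{\widetilde f,\widetilde g\}\in\tA,\
\widetilde f\in\fH\bigr\}, & \lambda=\infty,
\end{cases}
\end{equation}
where $\tP$ projects orthogonally onto $\fH$. If the two families coincide,
$\tA$ is called a \emph{linearization} of the boundary eigenvalue problem.

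Our aim is a short proof of the Linearization Theorem of \'{C}urgus and Dijksma
\cite[Theorem~5.2]{CD26}. It says that linearization matches the equivalence
classes in $\PQ$ bijectively with those in the class $\AS$ of
Definition~\ref{def-A}; see Theorem~\ref{th-lin}. We also reprove their Spectral
Equivalence Theorem \cite[Theorem~6.5]{CD26}. There the resolvent sets and the
continuous and residual spectra are compared under the hypothesis
$\sigp(\tA)=\sigp(\tA)^*$. Theorem~\ref{th-speq} shows that they agree without
it.

For a Hilbert space $\fH$ and extensions in Pontryagin spaces, the link between
polynomial boundary conditions and finite-dimensional exit spaces is due to
Dijksma, Langer and de Snoo \cite[Theorems~7.1 and~7.4]{DLdS84}, who obtain it
from a general theory of holomorphic boundary conditions. Reproducing kernel
methods for such conditions were developed in \cite{CDR} and \cite{ACD}. For
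Sturm--Liouville problems, an operator treatment of polynomial boundary
conditions, and the use of Bezoutians in it, appear in the work of Russakovskii
\cite{R75}, \cite{R93}.

The proof in \cite{CD26} builds on the papers \cite{CD20}, \cite{CD23} and
\cite{CD25}. From them it takes a coupling theorem, a description of a
reproducing kernel space, a model for operators without eigenvalues together
with its uniqueness, and a description of Shtraus extensions; see
\cite[Theorems~A.1, A.3, A.6 and~A.7]{CD26}. The model requires a polynomial
without constant rows. Constant rows are therefore split off by a factorization
\cite[Theorem~2.7 and Appendix~B]{CD26}, the relation $S$ is replaced by
$\tA\cap\fH^2$ with a new boundary mapping \cite[Theorem~2.10]{CD26}, and three
cases are distinguished.

We use none of these results. We record $\tA$ by a single subspace $\fL$ of the
finite-dimensional space $\fX\times\fX\times\nC^{2d}$, so that constant rows play
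no special role. On $\fL$ we consider the pencil $(x,y,c)\mapsto y-\lambda x$. A
dimension count, Lemma~\ref{le-span}, shows that its null spaces span $\fL$.
This fact is used twice. For two given extensions it produces the isomorphism
between their exit spaces. For a given polynomial it produces the inner product
of the exit space and proves self-adjointness.

Several ingredients are known, although we prove all that we use.
Lemma~\ref{le-span} is a coordinate-free form of the Hautus controllability test
\cite{H}; for the connection between absence of eigenvalues and minimality in
the present setting see \cite[Proposition~4.1]{CD25}. Lemma~\ref{le-basis} is
the classical construction of a minimal basis; see Forney \cite{F}. The subspace
$\fL$ is an indefinite, finite-dimensional analog of a boundary relation in the
sense of Derkach, Hassi, Malamud and de Snoo \cite{DHMS}, and comparing Gram
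matrices is the usual way to prove uniqueness of minimal realizations; see also
\cite{BHS}. The polynomial space, its kernel and the equation defining the
linearization in Section~\ref{sec-lin} are those of \'{C}urgus and Dijksma
\cite{CD12}, \cite{CD23}, \cite{CD26}. Without the inner product, that equation
is the pencil realization of systems theory; see \cite{RS}. The telescoping sum
in Section~\ref{sec-speq} comes from the proof of \cite[Theorem~6.5]{CD26}.

The paper is arranged as follows. Section~\ref{sec-P} introduces $\PQ$ and
contains the two lemmas on pencils. Section~\ref{sec-BEP} collects the spectral
notions, which are needed only for Theorem~\ref{th-speq}. In Section~\ref{sec-A}
we pass from $\tA$ to $\fL$ and show that the Shtraus extensions determine $\tA$
up to equivalence. The two main theorems are proved in Sections~\ref{sec-lin}
and~\ref{sec-speq}. Only the basic notions of Krein space theory are assumed;
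see \cite{Bo}.

\subsection{Notation}
We write $\Cbar=\nC\cup\{\infty\}$ and denote the open upper half-plane by
$\nC_+$. An asterisk denotes adjoints and complex conjugates, also of subsets of
$\Cbar$, and $\infty^*=\infty$. Inner products are linear in the first argument.
An \emph{isomorphism} of inner product spaces is a linear bijection preserving
the inner product. A subspace is \emph{neutral} if the inner product vanishes on
it. Finite-dimensional spaces are allowed to be $\{0\}$.

For a nonzero vector polynomial $q(z)$ we denote its leading coefficient by
$q(\infty)$. If the rows of a matrix polynomial $\cP(z)$ are nonzero, of degrees
$\mu_1,\dots,\mu_d$, we put
\[
\cD(z)=\diag(z^{\mu_1},\dots,z^{\mu_d}),\qquad
\cP(\infty)=\lim_{z\to\infty}\cD(z)^{-1}\cP(z).
\]
The last matrix is called $\mathsf P_\infty$ in \cite{CD26}. \emph{Unimodular}
means square with constant nonzero determinant.

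\section{The class \texorpdfstring{$\PQ$}{PQ} and surjective pencils}
\label{sec-P}

\subsection{Definition and basic properties}

\begin{definition}\label{def-P}
The class $\PQ$ consists of the $d\times2d$ matrix polynomials $\cP(z)$ with row
degrees $\mu_1\geq\dots\geq\mu_d\geq0$ such that
\begin{enumerate}
\item[(a)] $\cP(\lambda)\sQ^{-1}\cP(\lambda^*)^*=0$ for all $\lambda\in\nC$,
\item[(b)] $\rank\cP(\lambda)=d$ for all $\lambda\in\Cbar$.
\end{enumerate}
We write $\cP_1(z)\sim\cP_2(z)$ if $\cP_2(z)=\mathcal W(z)\cP_1(z)$ for a
unimodular matrix polynomial $\mathcal W(z)$.
\end{definition}

For $\cP(z)\in\PQ$ we have
\begin{equation}\label{eq-nulP}
\nul\cP(\lambda)=\ran\bigl(\sQ^{-1}\cP(\lambda^*)^*\bigr),\qquad\lambda\in\nC,
\end{equation}
because (a) gives one inclusion and, by (b), both spaces have dimension $d$.

\begin{lemma}\label{le-Peq}
Let $\cP_1(z),\cP_2(z)\in\PQ$. Then $\cP_1(z)\sim\cP_2(z)$ if and only if
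$T_{\cP_1}(\lambda)=T_{\cP_2}(\lambda)$ for all $\lambda\in\nC$.
\end{lemma}

\begin{proof}
Necessity is clear. If the relations coincide, then, $\bb$ being surjective,
$\cP_1(z)$ and $\cP_2(z)$ have the same null space for every $z\in\nC$. So
$\cP_2(z)=\mathcal W(z)\cP_1(z)$ with a unique invertible matrix
$\mathcal W(z)$. Given $\lambda\in\nC$, choose $d$ columns of $\cP_1(z)$ which
are independent at $\lambda$. Cramer's rule for these columns shows that
$\mathcal W(z)$ agrees with a rational function outside a finite set not
containing $\lambda$. Hence $\mathcal W(z)$ is entire and rational, that is, a
polynomial. Its determinant has no zeros and is therefore constant.
\end{proof}

\subsection{Two lemmas on pencils}
Let $E,F:\fL\to\fX$ be linear maps between finite-dimensional complex vector
spaces. We set
\begin{equation}\label{eq-pencil}
M(\lambda)=F-\lambda E\quad(\lambda\in\nC),\qquad M(\infty)=E,\qquad
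\fL_\lambda=\nul M(\lambda),
\end{equation}
and call the pencil $M$ \emph{surjective} if $M(\lambda)\fL=\fX$ for every
$\lambda\in\Cbar$.

\begin{lemma}\label{le-span}
If $M$ is surjective, then the spaces $\fL_\lambda$, $\lambda\in\nC_+$, span
$\fL$. Consequently the spaces $E\fL_\lambda$, $\lambda\in\nC_+$, span $\fX$.
\end{lemma}

\begin{proof}
Let $\fL'$ be the span of these $\fL_\lambda$ and put $\fX'=E\fL'$. Since
$F=\lambda E$ on $\fL_\lambda$, we have $F\fL'\subseteq\fX'$. Surjectivity is an
open condition, so $E-\lambda^{-1}F$ maps $\fL'$ onto $\fX'$ if
$\lambda\in\nC_+$ has large modulus. For such a $\lambda$ the surjections
$M(\lambda):\fL\to\fX$ and $M(\lambda):\fL'\to\fX'$ have the same null space
$\fL_\lambda$. Therefore
\[
\dim\fL/\fL'=\dim\fX/\fX'.
\]
Let $\overline E,\overline F:\fL/\fL'\to\fX/\fX'$ be the induced maps. Then
$\overline E$ and all $\overline F-\nu\overline E$, $\nu\in\nC$, are surjective,
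hence bijective. Thus $\overline E^{\,-1}\overline F$ is an operator on
$\fL/\fL'$ without eigenvalues, and so $\fL/\fL'=\{0\}$.
\end{proof}

\begin{lemma}\label{le-basis}
If $M$ is surjective and $\dim\fL=\dim\fX+d$, then there are $\fL$-valued
polynomials $q_1(z),\dots,q_d(z)$ of degrees $\mu_1\geq\dots\geq\mu_d\geq0$ such
that $q_1(\lambda),\dots,q_d(\lambda)$ is a basis of $\fL_\lambda$ for every
$\lambda\in\Cbar$.
\end{lemma}

\begin{proof}
The linear system $M(z)q(z)=0$ has $d$ more unknowns than equations, so it has
$d$ polynomial solutions which are independent over the field $\nC(z)$. Choose
such solutions $q_j(z)$ with the least sum of degrees, and order them so that
their degrees $\mu_j$ do not increase. Then $q_j(\lambda)\in\fL_\lambda$; for
$\lambda=\infty$ this is seen from the coefficient of $z^{\mu_j+1}$. As
$\dim\fL_\lambda=d$, it remains to prove independence. Suppose that
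$\sum_{j\geq k}a_jq_j(\lambda)=0$ with $a_k\neq0$. Replace $q_k(z)$ by
\[
\frac1{z-\lambda}\sum_{j\geq k}a_jq_j(z)\quad\text{if }\lambda\in\nC,
\qquad
\sum_{j\geq k}a_jz^{\mu_k-\mu_j}q_j(z)\quad\text{if }\lambda=\infty.
\]
This is a polynomial solution of degree less than $\mu_k$, and the new family is
still independent over $\nC(z)$. This contradicts minimality.
\end{proof}

\section{The boundary eigenvalue problem, its spectrum and Jordan chains}
\label{sec-BEP}

For a closed linear relation $B$ in a Krein space we put $B_\lambda=B-\lambda I$
if $\lambda\in\nC$, and $B_\infty=B^{-1}$. A point $\lambda\in\Cbar$ belongs to
$\sigp(B)$ if $\nul B_\lambda\neq\{0\}$. Otherwise it belongs to $\rho(B)$,
$\sigc(B)$ or $\sigr(B)$ according as $\ran B_\lambda$ is the whole space, a
proper dense subspace, or not dense. In the first case $(B_\lambda)^{-1}$ is
bounded by the closed graph theorem.

Given $\lambda\in\Cbar$ and vectors $f_0,\dots,f_m$, we set $f_{-1}=0$ and
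\[
\mathbf f_k=\{f_k,\lambda f_k+f_{k-1}\}\quad\text{if }\lambda\in\nC,\qquad
\mathbf f_k=\{f_{k-1},f_k\}\quad\text{if }\lambda=\infty.
\]
The vectors form a \emph{Jordan chain of $B$ at $\lambda$} if $f_0\neq0$ and
$\mathbf f_k\in B$ for $0\leq k\leq m$.

\begin{definition}\label{def-BEP}
Let $\cP(z)\in\PQ$. The problem $\BEP=\BEP(S,\bb,\cP(z))$ asks, for given
$\lambda\in\Cbar$ and $h\in\fH$, for a vector $f$ with
$\{f,h\}\in T_{\cP}(\lambda)_\lambda$. The relation $T_{\cP}(\lambda)$ is closed,
being a finite-dimensional extension of $S$. We write $\lambda\in\rho(\BEP)$ if
$\lambda\in\rho(T_{\cP}(\lambda))$, and likewise for $\sigp$, $\sigc$ and
$\sigr$. Define the matrix polynomials
\[
\cR_\lambda(t)=\cP(\lambda+t)\quad(\lambda\in\nC),\qquad
\cR_\infty(t)=\cD(t)\cP(1/t).
\]
A \emph{Jordan chain of the $\BEP$ at $\lambda$} is a Jordan chain
$f_0,\dots,f_m$ of $S^*$ at $\lambda$ whose boundary values
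$c_k=\bb(\mathbf f_k)$ satisfy
\begin{equation}\label{eq-chain}
\sum_{j=0}^k\frac1{j!}\cR_\lambda^{(j)}(0)\,c_{k-j}=0,\qquad0\leq k\leq m.
\end{equation}
\end{definition}

These are the notions of \cite[Section~3]{CD26}, with finite and infinite
$\lambda$ written together. By comparing Taylor coefficients we see that
\eqref{eq-chain} holds if and only if none of the functions
\begin{equation}\label{eq-rk}
r_k(t)=t^{-k-1}\cR_\lambda(t)\sum_{j=0}^kt^jc_j,\qquad0\leq k\leq m,
\end{equation}
has a pole at $t=0$.

\section{The class \texorpdfstring{$\AS$}{A(S,b)} and its Shtraus extensions}
\label{sec-A}

\subsection{Definition and reduction to finite dimensions}

\begin{definition}\label{def-A}
The class $\AS$ consists of the self-adjoint extensions $\tA$ of $S$ in
orthogonal sums $\fH\oplus\fX$, where the \emph{exit space} $\fX$ is a
finite-dimensional Krein space, such that $\tA\cap\fX^2$ is an operator without
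eigenvalues. We write $\tA_1\sim\tA_2$ if there is an isomorphism
$\Psi:\fX_1\to\fX_2$ of the exit spaces with
$(I_\fH\oplus\Psi)\tA_1=\tA_2(I_\fH\oplus\Psi)$.
\end{definition}

For a vector space $\fX$ and a subspace $\fL$ of $\fX\times\fX\times\nC^{2d}$ we
denote the coordinate maps on $\fL$ by
\[
E(x,y,c)=x,\qquad F(x,y,c)=y,\qquad G(x,y,c)=c,
\]
and we use the notation \eqref{eq-pencil}. So $\fL_\lambda$ consists of the
elements of $\fL$ of the form $(x,\lambda x,c)$, and $\fL_\infty$ of those of
the form $(0,y,c)$. If $\fX$ is a Krein space, then
\[
\bigl\langle(x,y,c),(u,v,e)\bigr\rangle=\iu\bigl([x,v]-[y,u]\bigr)+e^*\sQ c
\]
is a nondegenerate Hermitian form on $\fX\times\fX\times\nC^{2d}$. If $\fL$ is
neutral for this form and $\lambda,\nu\in\nC$, then
\begin{equation}\label{eq-Gram}
e^*\sQ c=\iu(\lambda-\nu^*)[x,u]\qquad\text{for}\quad
(x,\lambda x,c),\ (u,\nu u,e)\in\fL.
\end{equation}

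\begin{proposition}\label{pr-L}
Let $\fX$ be a Krein space of dimension $n<\infty$. The formula
\begin{equation}\label{eq-AL}
\tA=\bigl\{\{f+x,g+y\}:\{f,g\}\in S^*,\ \bigl(x,y,\bb(\{f,g\})\bigr)\in\fL\bigr\}
\end{equation}
defines a bijection between the self-adjoint extensions $\tA$ of $S$ in
$\fH\oplus\fX$ and the neutral subspaces $\fL$ of dimension $n+d$. Under this
bijection:
\begin{enumerate}
\item[\rm(i)] $T_{\tA}(\lambda)=\bb^{-1}(G\fL_\lambda)$ for all
$\lambda\in\Cbar$.
\item[\rm(ii)] $\tA\in\AS$ if and only if $G$ is injective on $\fL_\lambda$ for
all $\lambda\in\Cbar$.
\item[\rm(iii)] If $\tA\in\AS$, then the pencil $M$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
The adjoint of $S$ in $\fH\oplus\fX$ is $S^*\oplus\fX^2$, and it contains the
adjoint of every extension of $S$. The map
\[
\pi:S^*\oplus\fX^2\to\fX\times\fX\times\nC^{2d},\qquad
\pi\{f+x,g+y\}=\bigl(x,y,\bb(\{f,g\})\bigr),
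\]
is surjective with null space $S$. Hence every self-adjoint extension of $S$
equals $\pi^{-1}(\fL)$ for exactly one subspace $\fL$. By \eqref{eq-Lagrange},
$\pi$ carries the form
$\iu([\widetilde f,\widetilde k]-[\widetilde g,\widetilde h])$, which defines
adjoints, into $\langle\,\cdot\,,\cdot\,\rangle$. So for any subspace $\fL$ the
adjoint of $\pi^{-1}(\fL)$ is $\pi^{-1}(\fL^\perp)$. Finally, as the ambient
space has dimension $2(n+d)$, we have $\fL=\fL^\perp$ if and only if $\fL$ is
neutral of dimension $n+d$.

Item (i) is \eqref{eq-TA} rewritten with \eqref{eq-AL}. Item (ii) follows from
$\tA\cap\fX^2=\{\{x,y\}:(x,y,0)\in\fL\}$: injectivity on $\fL_\infty$ says that
this relation is an operator, and injectivity on $\fL_\lambda$, $\lambda\in\nC$,
says that $\lambda$ is not one of its eigenvalues.

To prove (iii), let $u\in\fX$ be orthogonal to $M(\lambda)\fL$. Then the triple
$(u,\lambda^*u,0)$ if $\lambda\in\nC$, or $(0,u,0)$ if $\lambda=\infty$, lies in
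$\fL^\perp=\fL$. By (ii), $u=0$.
\end{proof}

\subsection{The Shtraus extensions determine the equivalence class}

\begin{theorem}\label{th-unique}
For $\tA_1,\tA_2\in\AS$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\tA_1\sim\tA_2$.
\item[\rm(ii)] $T_{\tA_1}(\lambda)=T_{\tA_2}(\lambda)$ for all $\lambda\in\Cbar$.
\item[\rm(iii)] $T_{\tA_1}(\lambda)=T_{\tA_2}(\lambda)$ for all $\lambda\in\nC_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fL^j$ correspond to $\tA_j$. By \eqref{eq-AL}, statement (i) means that
for some isomorphism $\Psi:\fX_1\to\fX_2$ the map
$\widehat\Psi(x,y,c)=(\Psi x,\Psi y,c)$ takes $\fL^1$ onto $\fL^2$. In that case
$G\fL^1_\lambda=G\fL^2_\lambda$ for all $\lambda\in\Cbar$, which gives (ii).
Clearly (ii) implies (iii).

Assume (iii), so that $G\fL^1_\lambda=G\fL^2_\lambda$ for $\lambda\in\nC_+$. For
each $c$ in this space, Proposition~\ref{pr-L}(ii) gives a unique
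$x^j_{\lambda,c}\in\fX_j$ with
$(x^j_{\lambda,c},\lambda x^j_{\lambda,c},c)\in\fL^j$. These vectors span
$\fX_j$ by Proposition~\ref{pr-L}(iii) and Lemma~\ref{le-span}. By
\eqref{eq-Gram} their inner products
\[
\bigl[x^j_{\lambda,c},x^j_{\nu,e}\bigr]=\frac{e^*\sQ c}{\iu(\lambda-\nu^*)},
\qquad\lambda,\nu\in\nC_+,
\]
do not depend on $j$. As $\fX_j$ is nondegenerate, a linear combination of the
$x^j_{\lambda,c}$ vanishes exactly when it is orthogonal to all $x^j_{\nu,e}$.
So the two families satisfy the same linear relations, and
$x^1_{\lambda,c}\mapsto x^2_{\lambda,c}$ extends to an isomorphism
$\Psi:\fX_1\to\fX_2$. By construction $\widehat\Psi\fL^1_\lambda=\fL^2_\lambda$
for $\lambda\in\nC_+$. Lemma~\ref{le-span} now gives $\widehat\Psi\fL^1=\fL^2$.
\end{proof}

\section{Linearization}\label{sec-lin}

For $\cP(z)\in\PQ$ with row degrees $\mu_1,\dots,\mu_d$, let $\Cmu$ be the space
of all $x\in\nC^d[z]$ whose $j$-th entry has degree less than $\mu_j$ for every
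$j$. If $\mu_j=0$, that entry is zero. Equivalently,
\[
\Cmu=\bigl\{x\in\nC^d[z]:\cD(z)^{-1}x(z)\to0\ \text{as}\ z\to\infty\bigr\}.
\]
In Step~3 below we equip $\Cmu$ with an inner product and show that
\begin{equation}\label{eq-AP}
\tA_{\cP}=\biggl\{\{f+x,g+y\}:
\begin{array}{l}
\{f,g\}\in S^*,\quad x,y\in\Cmu,\\[2pt]
y(z)-zx(z)\equiv\cP(z)\bb(\{f,g\})
\end{array}\biggr\}
\end{equation}
belongs to $\AS$ and is a linearization of $\BEP(S,\bb,\cP(z))$.

\begin{theorem}\label{th-lin}
The binary relation
\[
\Xi=\Bigl\{\bigl\{[\tA],[\cP(z)]\bigr\}:\tA\in\AS,\ \cP(z)\in\PQ,\
T_{\tA}(\lambda)=T_{\cP}(\lambda)\ \text{for all}\ \lambda\in\nC\Bigr\}
\]
is a bijection from $\AS/\mathord\sim$ onto $\PQ/\mathord\sim$. If
$\{[\tA],[\cP(z)]\}\in\Xi$, then $\tA\sim\tA_{\cP}$, and
$T_{\tA}(\lambda)=T_{\cP}(\lambda)$ for all $\lambda\in\Cbar$.
\end{theorem}

\begin{proof}
\emph{Step 1.} By Theorem~\ref{th-unique} and Lemma~\ref{le-Peq}, two extensions,
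or two polynomials, are equivalent exactly when their families of relations
agree on $\nC$. Hence the condition defining $\Xi$ does not depend on the
representatives, and $\Xi$ is single-valued and injective.

\smallskip\noindent
\emph{Step 2.} We show that $\Xi$ is defined everywhere. Let $\tA\in\AS$
correspond to $\fL$. By Proposition~\ref{pr-L}, Lemma~\ref{le-basis} applies.
Let $\mathcal C(z)$ be the $2d\times d$ matrix polynomial with columns
$Gq_j(z)$, and put
\[
\cP(z)=\mathcal C(z^*)^*\sQ .
\]
Since $G$ is injective on $\fL_\lambda$, the vectors $Gq_j(\lambda)$ form a
basis of $G\fL_\lambda$ for every $\lambda\in\Cbar$. Therefore $\cP(z)$ has row
degrees $\mu_1\geq\dots\geq\mu_d\geq0$ and satisfies Definition~\ref{def-P}(b).
For $\lambda\in\nC$, formula \eqref{eq-Gram} with $\nu=\lambda^*$ gives
\[
0=\mathcal C(\lambda^*)^*\sQ\,\mathcal C(\lambda)
=\cP(\lambda)\sQ^{-1}\cP(\lambda^*)^*.
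\]
Thus $\cP(z)\in\PQ$, and by \eqref{eq-nulP} we have
$\nul\cP(\lambda)=\ran\mathcal C(\lambda)=G\fL_\lambda$. By
Proposition~\ref{pr-L}(i), $T_{\tA}(\lambda)=T_{\cP}(\lambda)$ for all
$\lambda\in\nC$.

\smallskip\noindent
\emph{Step 3.} We show that $\Xi$ is surjective. Let $\cP(z)\in\PQ$. Put
$\fX=\Cmu$, for the moment only a vector space, $n=\dim\fX$, and
\[
\fL=\bigl\{(x,y,c)\in\fX\times\fX\times\nC^{2d}:y(z)-zx(z)\equiv\cP(z)c\bigr\}.
\]

\smallskip\noindent
\emph{Step 3a. The pencil.} Given $h\in\fX$ and $c\in\nC^{2d}$, we look for $x$
and $y$ such that $(x,y,c)\in\fL$ and $M(\lambda)(x,y,c)=h$. For $\lambda\in\nC$
the only candidate is
\[
x(z)=\frac{h(z)-\cP(z)c}{z-\lambda},\qquad y=\lambda x+h.
\]
Here $\cD(z)^{-1}x(z)\to0$ as $z\to\infty$, so the candidate is a solution
exactly when $x$ is a polynomial, that is, when $\cP(\lambda)c=h(\lambda)$. For
$\lambda=\infty$ the only candidate is $x=h$, $y(z)=zh(z)+\cP(z)c$. It is a
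solution exactly when $y\in\fX$, that is, when
$\cP(\infty)c=-\lim_{z\to\infty}z\cD(z)^{-1}h(z)$.

Since $\rank\cP(\lambda)=d$, in both cases a suitable $c$ exists for every $h$.
So $M$ is surjective. Taking $h=0$ we find that
\begin{equation}\label{eq-Gbij}
G\ \text{maps}\ \fL_\lambda\ \text{bijectively onto}\ \nul\cP(\lambda),
\qquad\lambda\in\Cbar.
\end{equation}
In particular $\dim\fL_\lambda=d$, and hence $\dim\fL=n+d$.

\smallskip\noindent
\emph{Step 3b. The inner product.} Let $\lambda\in\nC_+$. By Step~3a and
\eqref{eq-nulP}, $\fL_\lambda$ consists of the triples
\[
\xi_{\lambda,a}=\bigl(k_{\lambda,a},\,\lambda k_{\lambda,a},\,
-\iu\sQ^{-1}\cP(\lambda^*)^*a\bigr),\qquad
k_{\lambda,a}(z)=\frac{\iu\,\cP(z)\sQ^{-1}\cP(\lambda^*)^*a}{z-\lambda},
\]
with $a\in\nC^d$. By Lemma~\ref{le-span} the $\xi_{\lambda,a}$ span $\fL$ and the
$k_{\lambda,a}$ span $\fX$. The formula for $k_{\lambda,a}$ shows that
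$a^*k_{\nu,b}(\lambda^*)=k_{\lambda,a}(\nu^*)^*b$ for $\lambda,\nu\in\nC_+$ and
$a,b\in\nC^d$. Hence for finite sums $x=\sum_rk_{\nu_r,b_r}$ and
$u=\sum_sk_{\lambda_s,a_s}$ we have
\[
\sum_sa_s^*\,x(\lambda_s^*)=\sum_ru(\nu_r^*)^*\,b_r,
\]
and we define $[x,u]$ to be this number. The left-hand side does not depend on
the representation of $x$, and the right-hand side does not depend on that of
$u$. So we obtain a well-defined Hermitian form on $\fX$ with
\begin{equation}\label{eq-repro}
[x,k_{\lambda,a}]=a^*x(\lambda^*).
\end{equation}
It is nondegenerate, because a polynomial which vanishes on a half-plane is
zero. Thus $\fX$ is a Krein space.

\smallskip\noindent
\emph{Step 3c. Self-adjointness.} For $(x,y,c)\in\fL$, formula \eqref{eq-repro}
gives
\[
\bigl\langle(x,y,c),\xi_{\lambda,a}\bigr\rangle
=\iu\,a^*\bigl(\lambda^*x(\lambda^*)-y(\lambda^*)+\cP(\lambda^*)c\bigr)=0.
\]
As the $\xi_{\lambda,a}$ span $\fL$, this space is neutral, and it has dimension
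$n+d$. The relation which \eqref{eq-AL} assigns to it is $\tA_{\cP}$. By
Proposition~\ref{pr-L} and \eqref{eq-Gbij}, $\tA_{\cP}\in\AS$ and
$T_{\tA_{\cP}}(\lambda)=T_{\cP}(\lambda)$ for all $\lambda\in\Cbar$.

\smallskip\noindent
\emph{Step 4.} If $\{[\tA],[\cP(z)]\}\in\Xi$, then $\tA\sim\tA_{\cP}$ by Steps~1
and~3. Theorem~\ref{th-unique} now yields
$T_{\tA}(\lambda)=T_{\tA_{\cP}}(\lambda)=T_{\cP}(\lambda)$ for all
$\lambda\in\Cbar$.
\end{proof}

\begin{remark}
If $\cP(z)$ is in the factored form of \cite[Theorem~2.7]{CD26} and the
identically zero entries are dropped from $\Cmu$, then \eqref{eq-AP} becomes the
linearization constructed in \cite{CD26}. The proof above shows that the formula
is valid for every $\cP(z)\in\PQ$ as it stands.
\end{remark}

\section{Spectral equivalence}\label{sec-speq}

Items (I) and (III) of the next theorem say that $\tA$ and the $\BEP$ are
\emph{spectrally equivalent} in the sense of \cite[Definition~6.1]{CD26}.

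\begin{theorem}\label{th-speq}
Let $\tA\in\AS$ and $\cP(z)\in\PQ$ satisfy $\{[\tA],[\cP(z)]\}\in\Xi$, and let
$\BEP=\BEP(S,\bb,\cP(z))$.
\begin{enumerate}
\item[\rm(I)] Each of the sets $\rho$, $\sigp$, $\sigc$, $\sigr$ is the same for
the $\BEP$ and for $\tA$.
\item[\rm(II)] For $\lambda\in\rho(\BEP)$ and $h\in\fH$ the solution of the
$\BEP$ is $f=\tP(\tA-\lambda I)^{-1}h$ if $\lambda\in\nC$, and $f=\tP\tA h$ if
$\lambda=\infty$.
\item[\rm(III)] For every $\lambda\in\Cbar$ the projection $\tP$ maps the Jordan
chains of $\tA$ at $\lambda$ bijectively onto those of the $\BEP$ at $\lambda$.
A chain is maximal, that is, cannot be prolonged, if and only if its image is.
\item[\rm(IV)] $\sigr(\BEP)=\sigp(\tA)^*\setminus\sigp(\tA)$. In particular,
$\sigr(\BEP)=\emptyset$ if $\sigp(\tA)=\sigp(\tA)^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\lambda\in\Cbar$ and put $T=T_{\cP}(\lambda)=T_{\tA}(\lambda)$. By
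\eqref{eq-TA},
\begin{equation}\label{eq-compress}
T_\lambda=\bigl\{\{\tP\widetilde f,h\}:\{\widetilde f,h\}\in\tA_\lambda,\
h\in\fH\bigr\}.
\end{equation}

(I) By Definition~\ref{def-A}, $\fX\cap\nul\tA_\lambda=\{0\}$. So
\eqref{eq-compress} shows that $\tP$ maps $\nul\tA_\lambda$ bijectively onto
$\nul T_\lambda$. It also shows that $\ran T_\lambda=\fH\cap\ran\tA_\lambda$. By
Proposition~\ref{pr-L}(iii), every $x\in\fX$ is the $\fX$-component of a vector
in $\ran\tA_\lambda$. Choose a linear map $J:\fX\to\fH$ with
$Jx+x\in\ran\tA_\lambda$ for all $x\in\fX$. Then, for $h\in\fH$ and $x\in\fX$,
\[
h+x\in\ran\tA_\lambda\quad\Longleftrightarrow\quad h-Jx\in\ran T_\lambda .
\]
Since $\dim\fX<\infty$, the map $h+x\mapsto(h-Jx)+x$ is a homeomorphism of
$\fH\oplus\fX$, and it takes $\ran\tA_\lambda$ onto $(\ran T_\lambda)\oplus\fX$.
Hence $\ran\tA_\lambda$ is dense in, or equal to, $\fH\oplus\fX$ exactly when
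$\ran T_\lambda$ is dense in, or equal to, $\fH$. This proves (I).

(II) follows from (I) and \eqref{eq-compress}.

(III) An equivalence $I_\fH\oplus\Psi$ preserves Jordan chains and their
$\fH$-components, so by Theorem~\ref{th-lin} we may assume that $\tA=\tA_{\cP}$.
Let $f_k\in\fH$ and $x_k\in\Cmu$ for $0\leq k\leq m$, and put $x_{-1}=0$. By
\eqref{eq-AP} and the injectivity of $\tP$ on $\nul\tA_\lambda$, the vectors
$f_k+x_k$ form a Jordan chain of $\tA$ at $\lambda$ if and only if the $f_k$
form a Jordan chain of $S^*$ at $\lambda$ and, with $c_k=\bb(\mathbf f_k)$,
\[
\cP(z)c_k\equiv
\begin{cases}
x_{k-1}(z)-(z-\lambda)x_k(z), & \lambda\in\nC,\\
x_k(z)-zx_{k-1}(z), & \lambda=\infty,
\end{cases}
\qquad0\leq k\leq m.
\]
For given $c_0,\dots,c_m$ this recursion has exactly one solution in rational
vector functions $x_k$. We determine when it lies in $\Cmu$, using the functions
$r_k$ of \eqref{eq-rk}. If $\lambda\in\nC$, the solution is
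\[
x_k(z)=-\cP(z)\sum_{j=0}^k(z-\lambda)^{j-k-1}c_j=-r_k(z-\lambda).
\]
It always satisfies $\cD(z)^{-1}x_k(z)\to0$ as $z\to\infty$, and it is a
polynomial exactly when $r_k$ has no pole at $0$. If $\lambda=\infty$, the
solution is
\[
x_k(z)=\cP(z)\sum_{j=0}^kz^{k-j}c_j=z^{-1}\cD(z)\,r_k(1/z).
\]
It is always a polynomial, and $\cD(z)^{-1}x_k(z)\to0$ as $z\to\infty$ exactly
when $r_k$ has no pole at $0$.

So in both cases all $x_k$ lie in $\Cmu$ if and only if \eqref{eq-chain} holds.
Therefore the projection of a chain of $\tA$ is a chain of the $\BEP$, and each
chain of the $\BEP$ is the projection of exactly one chain of $\tA$. This
bijection commutes with deleting the last vector of a chain, so it preserves
maximality in both directions.

(IV) Since $\tA$ is self-adjoint,
$(\ran\tA_\lambda)^\perp=\nul\tA_{\lambda^*}$. Thus $\ran\tA_\lambda$ fails to
be dense exactly when $\lambda^*\in\sigp(\tA)$. Now apply (I).
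\end{proof}

\begin{remark}
Residual spectrum does occur in $\AS$, so the hypothesis
$\sigp(\tA)=\sigp(\tA)^*$ is a genuine restriction. Let $V$ be the unilateral
shift on $\ell^2$, and give $\ell^2\times\ell^2$ the inner product
$[u,v]=(u_1,v_2)+(u_2,v_1)$. In this Krein space
$B=\diag(V+2\iu,\,V^*-2\iu)$ is self-adjoint and $2\iu\in\sigr(B)$. In
$\fH=(\ell^2\times\ell^2)\oplus\nC$ the relation $S=B\oplus\{\{0,0\}\}$ has
defect numbers $1$. Its extension $\tA=B\oplus0$ belongs to $\AS$, and
$2\iu\in\sigr(\tA)$.
\end{remark}

\end{document}
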